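# A short proof of the base size theorem for primitive groups of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, building on work of Fawcett, determined the base size of every finite primitive group of diagonal type. We give a short proof of the full theorem. The main step is to find subsets of a simple group, of prescribed size, with trivial stabiliser in the holomorph. We construct these from cosets of a cyclic subgroup, with no probabilistic estimates or computer searches.

## 1. Introduction

Throughout, $T$ is a non-abelian finite simple group, $n=|T|\ge 60$, and $k\ge2$. Consider a primitive group of diagonal type
$$T^k\trianglelefteq G\le W=T^k.(\operatorname{Out}(T)\times S_k),$$
of degree $n^{k-1}$. Its *top group* $P\le S_k$ is the group induced on the factors of $T^k$. Either $P$ is primitive or $k=2$. The *base size* $b(G)$ is the least number of points whose pointwise stabiliser is trivial.

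**Theorem 1** (Huang [H, Theorem 3]).

(i) *If $P\notin\{A_k,S_k\}$, then $b(G)=2$.*

(ii) *If $k=2$, then $b(G)\in\{3,4\}$, with $b(G)=4$ if and only if $T\in\{A_5,A_6\}$ and $G=W$.*

(iii) *If $k\ge3$, $P\in\{A_k,S_k\}$ and $n^{\ell-1}<k\le n^\ell$, then $b(G)\in\{\ell+1,\ell+2\}$. Moreover, $b(G)=\ell+2$ if and only if one of the following holds:*

- (a) *$k=n$;*
- (b) *$k\in\{n-2,\,n^\ell-1,\,n^\ell\}$ and $S_k\le G$;*
- (c) *$k=n^2-2$, $T\in\{A_5,A_6\}$ and $G=W$.*

Let $H_\ell$ be the group of permutations $v\mapsto g\,\alpha(v)$ of $T^\ell$, where $g\in T^\ell$ and $\alpha\in\operatorname{Aut}(T)$ acts on every coordinate. Thus $H=H_1$ is the holomorph of $T$. Call a subset of $T^\ell$ *rigid* if its setwise stabiliser in $H_\ell$ is trivial. The main step towards Theorem 1 is the following.

**Theorem 2.** *If $\ell\ge1$ and $3\le m\le n^\ell-3$, then $T^\ell$ has a rigid subset of size $m$.*

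### Previous work

Fawcett [F] proved (i), narrowed (ii) and (iii) to the two stated values, and decided some cases. Huang [H] completed the theorem. Most of that paper goes into the case $\ell=1$ of Theorem 2. Its proof uses:

- the largest fixed-point subgroup of a non-trivial automorphism, determined for every simple group;
- two probabilistic estimates, checked family by family;
- invariable generation, Gow's theorem on products of classes, and counts of regular semisimple classes;
- many Magma computations.

I know of no other proof of Theorem 1. The later papers [FHLR, HR] quote it from [H].

### What is new

The new contribution is the proof, which needs none of the tools just listed.

- One construction, the same for every $T$, gives rigid subsets of $T$ of all sizes $4\le m\le n/2$ (Section 2).
- A rigid triple is obtained from the pair of elements already needed for $k=2$ (Section 3).
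- Theorem 2 for general $\ell$, together with complementation, replaces the separate constructions in [H] for $k>n$ (Section 4).

We assume no result of [F] or [H]. Besides textbook facts about alternating groups and classical groups of dimension at most three, we use three published theorems.

**(A)** [MSW; also a special case of GK] *$T$ is generated by an involution and one other element.*

**(B)** [LL, Theorem 1.1] *If $T$ is not $A_7$, $\mathrm L_2(q)$, $\mathrm L_3(q)$ or $\mathrm U_3(q)$, then the generators in (A) can be chosen so that no automorphism inverts both.*

**(C)** [S, Theorem 1] *If a primitive group of degree $k>32$ does not contain $A_k$, then some set of points has trivial setwise stabiliser.*

All three are also used in the Fawcett–Huang proof. They depend on the classification of finite simple groups and partly on computation. A table entry in the proof of (B) is corrected in [HR]; like [H], we use only the published statement.

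We record two elementary facts. Let $T=\langle x,y\rangle$ with $x$ an involution. Then
$$(xy^i)^2=1\ \Longrightarrow\ y^i=1, \tag{1}$$
since $x$ then inverts $y^i$, making $\langle y^i\rangle$ normal in $T$. Also, the triangle groups of type $(2,r,s)$ with $r,s\le4$ are soluble, so
$$|y|\ge5\quad\text{or}\quad |xy|\ge5. \tag{2}$$

## 2. Rigid sets of size at least four

We need a classical fact about graphs, due to Watkins [Wa] and Mader [Ma]. We include the standard proof.

**Lemma 3.** *A finite connected edge-transitive graph, regular of degree $e$, remains connected when fewer than $e$ vertices are deleted.*

*Proof.* For a subset $X$ of the vertex set $V$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$. Put $X^*=V\setminus(X\cup\partial X)$, and call $X$ *separated* if $X$ and $X^*$ are non-empty.

Suppose the lemma fails. Choose a separated $X$ with $\kappa=|\partial X|<e$ least, and subject to this with $|X|$ least. Comparing $X$ with $X^*$ gives $2|X|+\kappa\le|V|$.

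Since $\kappa<e$, the set $X$ contains an edge. Some image $Y$ of $X$ under a graph automorphism therefore contains an edge from $X$ to $\partial X$. Then $X\cap Y$ is separated and smaller than $X$, so $|\partial(X\cap Y)|>\kappa$. The inequality
$$|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|$$
gives $|\partial(X\cup Y)|<\kappa$. As $|X\cup Y|<2|X|$, the set $X\cup Y$ is separated. This contradicts the choice of $\kappa$. ∎

**Proposition 4.** *If $4\le m\le n/2$, then $T$ has a rigid subset of size $m$.*

*Proof.* By (A) and (2), we can write $T=\langle x,y\rangle$ with $|x|=2$ and $d=|y|\ge5$. Put $C=\langle y\rangle$. Write $m=r+cd$ with $3\le r\le d+2$ and $c\ge0$. Put $a=2$ if $r\in\{3,6\}$ and $a=3$ otherwise, and let $h=r-a$. Then
$$1\le h\le d-1,\qquad h\ne a.$$
Let $U$ be any union of $c$ left cosets of $C$ other than $C$ and $xC$. There are enough cosets, since $cd<n/2$ and $|T:C|\ge5$. For $j=0,1$ define the $m$-set
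$$R_j=\{1,y,\dots,y^{a-1}\}\ \cup\ xy^j\{1,y,\dots,y^{h-1}\}\ \cup\ U.$$
We show that $R_0$ or $R_1$ is rigid.

**Step 1: if $\sigma\colon t\mapsto g\alpha(t)$ stabilises $R=R_j$, then $\alpha(C)=C$.**

Call a set *split* if it meets both $R$ and its complement. The split left cosets of $C$ are $C$ and $xC$. Applying $\sigma$, the split left cosets of $C'=\alpha(C)$ are $gC'$ and $g\alpha(x)C'$.

Suppose $C'\ne C$, and put $L=\langle C,C'\rangle$. Form the graph whose vertices are the left cosets of $C$ and of $C'$ in $L$, with edges $\{uC,uC'\}$ for $u\in L$. It is connected, edge-transitive and regular of degree $e=|C:C\cap C'|\ge2$. Adjacent cosets intersect, so two adjacent unsplit vertices lie both inside $R$ or both outside $R$. Lemma 3 therefore gives:

> (†) If fewer than $e$ vertices are split, then the unsplit vertices lie all inside $R$ or all outside $R$.

Suppose first that $L=T$. Then $C\cap C'$ is central, hence trivial, and $e=d\ge5$. Only four vertices are split. By (†), either $R$ or its complement consists of points whose $C$-coset and $C'$-coset are both split. There are at most four such points, and at most two of them lie in $C$. This is impossible, because $4\le m\le n/2$ and $a=3$ when $m=4$.

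Now suppose that $L\ne T$. Then $L$ contains neither $x$ nor $\alpha(x)$, so it contains at most one split coset of each of $C$ and $C'$. We have
$$1,y\in R,\qquad y^{-1},y^{-2}\notin R,\qquad y\notin C'.$$
So one of the two cosets $C',yC'$ lies inside $R$, and one of the two cosets $y^{-1}C',y^{-2}C'$ lies outside $R$. By (†), $e=2$, that is, $y^2\in C'$. But then $C'=y^{-2}C'$ and $yC'=y^{-1}C'$ are both split, a contradiction.

**Step 2: $R_0$ and $R_1$ cannot both have non-trivial stabiliser.**

Let $\sigma\ne1$ stabilise $R_j$. By Step 1 it permutes the left cosets of $C$. Since $a\ne h$, it preserves each of $C$ and $xC$. On $C\cong\mathbb Z/d$ it is an affine map preserving $\{0,\dots,a-1\}$. As $a\in\{2,3\}$ and $d\ge5$, this map is the identity or $i\mapsto a-1-i$.

In the first case $g=1$ and $\alpha(y)=y$. So $\sigma$ acts on $xC$ as a rotation $xy^i\mapsto xy^{i+s}$. A rotation preserving a non-empty proper interval is trivial. Hence $\alpha(x)=x$ and $\sigma=1$, contrary to assumption.

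Thus the second case holds, and $\alpha(y)=y^{-1}$. So $\sigma$ reverses both intervals:
$$\sigma(y^i)=y^{a-1-i},\qquad \sigma(xy^i)=xy^{2j+h-1-i}.$$
If such an element $\sigma_j$ exists for both $j=0$ and $j=1$, then $\sigma_1\sigma_0$ fixes $1$ and sends $x$ to $xy^2$. It is therefore an automorphism, and $xy^2$ is an involution. This contradicts (1). ∎

## 3. Chiral pairs and rigid triples

Call a pair $(x,y)\in T^2$ *chiral* if no non-trivial automorphism fixes both entries and no automorphism inverts both. The pair need not generate $T$, but its entries cannot commute.

We use a classical identity. For $X,Y\in\mathrm{SL}_2(q)$ and $M=XY-YX$,
$$XM=MX^{-1},\qquad YM=MY^{-1}. \tag{3}$$
To see this, note that $M$, $XM$ and $YM$ have trace zero, and take adjugates.

**Lemma 5.** *If $T\ne A_5,A_6$, then $T$ has a chiral pair $(x,y)$. If also $T\ne\mathrm L_2(7)$, the pair can be chosen so that*
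$$|x|\notin\{|y|,|xy|\},\quad\text{and if } |y|=|xy| \text{ then } |x|\ne|xy^3|. \tag{4}$$

*Proof.* **The groups covered by (B).** Take the pair $(x,y)$ given by (B), with $|x|=2$. It is chiral. So is $(x,xy)$, since an automorphism inverting $x$ and $xy$, followed by conjugation by $x$, inverts $x$ and $y$. By (2) we may therefore assume $|y|\ge5$. Then (1) gives (4).

**The groups $\mathrm L_2(q)$, $\mathrm U_3(q)$, and $\mathrm L_3(q)$ with $q\ne2,4$.** This includes $\mathrm L_3(2)\cong\mathrm L_2(7)$. For $\mathrm L_2(q)$, the pair below also appears in [FHLR].

Let $p$ be the characteristic and $Q$ the unipotent radical of a maximal parabolic subgroup. The Frattini quotient $Q/\Phi(Q)$ is the additive group of a field $\mathbb F_r$. The group $N_{\operatorname{Aut}(T)}(Q)/Q$ acts on it faithfully, as the semilinear group shown below.

| $T$ | $r$ | $N_{\operatorname{Aut}(T)}(Q)/Q$ | $\delta$ |
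|---|---|---|---|
| $\mathrm L_2(q)$ | $q$ | $\Gamma\mathrm L_1(q)$ | $(2,q-1)$ |
| $\mathrm L_3(q)$ | $q^2$ | $\Gamma\mathrm L_2(q)$ | $(3,q-1)$ |
| $\mathrm U_3(q)$ | $q^2$ | $\Gamma\mathrm L_1(q^2)$ | $(3,q+1)$ |

Some $y\in N_T(Q)$ acts as multiplication by an element $\lambda\in\mathbb F_r^\times$ of order $(r-1)/\delta$. Take any $x\in Q\setminus\Phi(Q)$.

Unless $T=\mathrm L_2(7)$, our exclusions give $\sqrt r>\delta+1$, that is, $|\lambda|>\sqrt r+1$. Hence $\mathbb F_p(\lambda)=\mathbb F_r$. Also no field automorphism inverts $\lambda$: it would have order at most two, forcing $\lambda^2=1$ or $\lambda^{\sqrt r+1}=1$. Both conclusions hold for $\mathrm L_2(7)$ too, where $r=7$ and $|\lambda|=3$.

It follows that the conjugates of $x$ under $\langle y\rangle$ generate $Q$. An automorphism inverting $x$ and $y$ would thus normalise $Q$. It would make $\lambda$ and $\lambda^{-1}$ similar as $\mathbb F_p$-linear maps, and hence Galois conjugate, which they are not.

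An automorphism fixing $x$ and $y$ centralises $Q$, so it lies in $Z(Q)$ by faithfulness. But $y$ fixes no non-trivial element of $Z(Q)$. Indeed, it acts there as $\lambda\neq 1$ in the linear cases and as $\lambda^{q+1}\ne1$ in the unitary case. So $(x,y)$ is chiral.

Finally, $x$ is a $p$-element, whereas $y$, $xy$ and $xy^3$ are not when $|\lambda|>3$. This gives (4).

**The group $A_7$.** Take $x=(1\,4\,2)$ and $y=(1\,2\,3\,4\,5\,6\,7)$, so $|xy|=4$. An element of $S_7$ fixing or inverting both is a symmetry of the regular heptagon preserving the scalene triangle $\{1,2,4\}$. It is therefore trivial.

**The group $\mathrm L_3(4)$.** Choose generators $X,Y$ of $\mathrm{SL}_2(4)\cong A_5$ such that $X,Y,XY$ have orders $3,5,2$. By (3), the image of $M\neq0$ is invariant under $X$ and $Y$. So $M$ is invertible, and it is not scalar. Choose a non-zero $v\in\mathbb F_4^2$ that is not an eigenvector of $M$. In $\mathrm{ASL}_2(4)\le T$ put
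$$x(w)=Xw,\qquad y(w)=Y(w-v)+v.$$
Then $|x|=3$, $|y|=5$ and $|xy|\in\{2,4\}$, so (4) holds.

The group $\langle x,y\rangle$ fixes the line at infinity but no point of the projective plane, and hence no other line. Its normaliser in $\operatorname{Aut}(T)$ therefore contains no correlation and lies in $\mathrm{A\Gamma L}_2(4)$. An automorphism fixing or inverting both $x$ and $y$ fixes their unique affine fixed points $0$ and $v$. So it is a semilinear map fixing $v$ and centralising or inverting both $X$ and $Y$. By (3) it is a scalar multiple of $I$ or of $M$, and by the choice of $v$ it is the identity. ∎

**Lemma 6.** *$T$ has a rigid subset of size three.*

*Proof.* For $A_5$, $A_6$ and $\mathrm L_2(7)$, take the familiar generators with $(|x|,|y|,|xy|)=(2,3,5)$, $(2,4,5)$ and $(2,3,7)$ respectively. Otherwise take a chiral pair satisfying (4). Put $z=xy$. We show that $\{1,y,z\}$ or $\Delta=\{1,y^{-1},z\}$ is rigid. Both sets have trivial pointwise stabiliser in $H$.

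The group $H$ preserves the order of $u^{-1}v$ for any two points $u,v$. For the three pairs in $\{1,y,z\}$, these orders are $|y|$, $|z|$ and $|x|$. So if this set is not rigid, some automorphism $\alpha$ interchanges $y$ and $z$. Then $|y|=|z|$, so $T$ is not one of the three small groups, $(x,y)$ is chiral, and $|x|\ne|xy^3|$.

The permutation $t\mapsto\alpha(t)^{-1}$ normalises $H$ and induces the transposition $(y^{-1}\ z)$ on $\Delta$. Hence the stabiliser of $\Delta$ in $H$, if non-trivial, induces either this transposition or both 3-cycles.

In the first case, some automorphism $\beta$ interchanges $y^{-1}$ and $z$. Then $\alpha\beta$ inverts $y$ and $z$, and sends $x=zy^{-1}$ to $y^{-1}x^{-1}y$. Following it by $t\mapsto yty^{-1}$ inverts both $x$ and $y$, a contradiction.

In the second case, some map $t\mapsto g\beta(t)$ sends $y^{-1}\mapsto z\mapsto1\mapsto y^{-1}$. Then $\beta(z)=y$ and $\beta(y^{-1})=yz$. So $\beta(x)=y^2xy$, which is conjugate to $xy^3$, again a contradiction. ∎

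**Proof of Theorem 2.** Complements of rigid sets are rigid, so assume $m\le n^\ell/2$. For $\ell=1$, use Proposition 4 and Lemma 6.

For $\ell\ge2$, take a rigid triple of $T$ inside the first factor $T_1$ of $T^\ell$. Add $m-3$ points from the other cosets of $T_1$, so that none of these cosets receives exactly three points. To do this, fill them one at a time, and if the last would receive three points, move one of these to a new coset.

The group $H_\ell$ permutes the cosets of $T_1$. An element $v\mapsto g\alpha(v)$ stabilising our set therefore preserves $T_1$ and the triple in it. Hence $g=1$ and $\alpha=1$. ∎

## 4. Proof of Theorem 1

### 4.1. Bases as maps into $T^\ell$

The following description combines Fawcett's use of columns in $T^\ell$ with Huang's use of the holomorph.

The points permuted by $W$ are the maps $\omega\colon[k]\to T$, taken up to left multiplication by a constant. The stabiliser of the constant map $o$ is $\operatorname{Aut}(T)\times S_k$, where $(\alpha,\pi)$ sends $\omega$ to $\alpha\circ\omega\circ\pi^{-1}$. The subgroup $G_o$ contains $\operatorname{Inn}(T)$ and projects onto $P$. The condition $S_k\le G$ means that $1\times S_k\le G_o$.

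A list of $\ell$ further points is represented by a map $f\colon[k]\to T^\ell$. Its pointwise stabiliser in $W_o$ is
$$\Sigma(f)=\{(\alpha,\pi):\text{for some }g\in T^\ell,\ f(\pi(i))=g\,\alpha(f(i))\text{ for all }i\}.$$
Since $G$ is transitive,
$$b(G)\le\ell+1\iff \Sigma(f)\cap G_o=1\text{ for some }f\colon[k]\to T^\ell. \tag{5}$$

Let $H_f$ be the subgroup of $H_\ell$ preserving the multiplicity function $v\mapsto|f^{-1}(v)|$. Sending $(\alpha,\pi)$ to the map $v\mapsto g\alpha(v)$ gives an exact sequence
$$1\longrightarrow\prod_{v\in T^\ell}\operatorname{Sym}(f^{-1}(v))\longrightarrow\Sigma(f)\longrightarrow H_f\longrightarrow1. \tag{6}$$
In particular, $\Sigma(f)=1$ if $f$ is injective with rigid image. So Theorem 2 gives
$$3\le k\le n^\ell-3\ \Longrightarrow\ b(G)\le\ell+1. \tag{7}$$
Also $b(G)\ge2$ always, since $G_o\ne1$.

### 4.2. Part (i)

Here $k\ge3$, so by (7) we may assume $k\ge n-2>32$. We follow Fawcett. By (C), some $X\subset[k]$ with $0<|X|\le k/2$ has trivial stabiliser in $P$. Divide its complement into parts of sizes $j$ and $k-|X|-j$, choosing $j\in\{1,2,3\}$ so that all three parts have different sizes.

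Let $f$ take the values $1,x,y$ on the three parts, where $T=\langle x,y\rangle$. Then $H_f$ fixes $1$, $x$ and $y$, so it is trivial. By (6), $\Sigma(f)$ consists of elements $(1,\pi)$ with $\pi$ preserving $X$. Thus $\Sigma(f)\cap G_o=1$ and $b(G)=2$.

### 4.3. Part (ii)

Let $S_2=\langle\tau\rangle$. We may take $f(1)=1$ and $f(2)=v$, so that
$$\Sigma(f)=\{(\alpha,1):\alpha(v)=v\}\ \cup\ \{(\alpha,\tau):\alpha(v)=v^{-1}\}.$$
Every element of $T$ is fixed by a non-trivial inner automorphism, so $b(G)\ge3$. If $T=\langle x,y\rangle$, then no automorphism inverts all of $x,y,xy$, because $xy\ne yx$. Taking $v=(x,y,xy)$, as in [F], gives $b(G)\le4$.

Moreover, $b(W)=3$ if and only if $T$ has a chiral pair. By Lemma 5, it remains to treat $A_5$ and $A_6$, that is, $T=\mathrm L_2(p^2)$ with $p=2,3$.

**These two groups have no chiral pair, so $b(W)=4$.** Let $x,y\in T$ be non-commuting elements, with lifts $X,Y\in\mathrm{SL}_2(p^2)$. If $M=XY-YX$ is invertible, then it inverts both by (3).

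Otherwise the image of $M$ is a common eigenline. Then $x$ and $y$ act on the projective line as affine maps, and they are not both translations. After a change of coordinate and possibly an interchange, we have
$$x(z)=az,\qquad y(z)=cz+u,$$
with $a,c$ non-zero squares and $u\ne0$. In $\mathbb F_4$ and $\mathbb F_9$, the $p$-th power map inverts every non-zero square. So the semilinear map $z\mapsto-c^{-1}u^{1-p}z^p$ inverts both $x$ and $y$.

**If $G<W$, then $b(G)=3$.** We claim that each pair below has trivial centraliser in $\operatorname{Aut}(T)$. As it is not chiral, it is then inverted by a unique automorphism $\iota$.

| $T$ | $x$ | $y$ | $\iota$ |
|---|---|---|---|
| $A_5$ | $(123)$ | $(345)$ | $(12)(45)$ |
| $A_5$ | $(123)$ | $(124)$ | $(12)$ |
| $A_6$ | $(123)$ | $(14526)$ | $(12)(45)$ |
| $A_6$ | $(123)$ | $(1425)(36)$ | $(12)$ |
| $A_6$ | $(12)(36)$ | $(12345)$ | not in $S_6$ |

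In the first four rows, a centralising automorphism fixes a 3-cycle, so it lies in the symmetric group. It fixes the point $3$, hence the whole $\langle x,y\rangle$-orbit of $3$, and so is trivial.

In the last row, $|y|=5$ and $|xy^2|=4$, so the pair generates $A_6$. An element of $S_6$ inverting both would fix $6$ and then $3$. It would therefore be $(15)(24)$, which does not invert $x$.

For each pair $v=(x,y)$ in the table, $\Sigma(f)=\{1,(\iota,\tau)\}$. Since $\operatorname{Out}(A_5)\cong C_2$ and $\operatorname{Out}(A_6)\cong C_2^2$, the listed elements $(\iota,\tau)$ generate $W_o$ modulo $\operatorname{Inn}(T)$. So the proper subgroup $G_o$ omits one of them, and (5) gives $b(G)=3$.

### 4.4. Part (iii)

Now $k\ge3$ and $P\ge A_k$. Put $P_0=\{\pi:(1,\pi)\in G_o\}$, a normal subgroup of $P$. The following lower bound is Fawcett's.

**Lemma 7.** *Let $j\ge1$. If $k>n^j$, or if $j=1$ and $k=n$, then $b(G)\ge j+2$.*

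*Proof.* By (A), $|\operatorname{Aut}(T)|\le n^2$. So $k!/2\le|G_o|\le n^2|P_0|$. As $k\ge n\geq 60$, this forces $P_0\ne1$, and hence $P_0\ge A_k$. Thus $G_o\ge\operatorname{Inn}(T)\times A_k$. By (5), it suffices to show that $\Sigma(f)\cap(\operatorname{Inn}(T)\times S_k)$ has order greater than two for every $f\colon[k]\to T^j$.

If $f$ takes at most $k-2$ values, then the kernel in (6) has order at least four. Otherwise at most one value is repeated, and after left multiplication we may assume that any repeated value is $1$.

If $f$ is onto, then $\operatorname{Inn}(T)\le H_f$ and we are done by (6). If not, then $j=1$, $k=n$, and $f$ repeats $1$ and omits a single element $t\neq1$. Now the kernel in (6) has order two and $H_f$ contains conjugation by $t$. This gives at least four elements. ∎

Put $N=n^\ell$, where $n^{\ell-1}<k\le N$. We have $b(G)\ge\ell+1$: this is clear for $\ell=1$, and follows from Lemma 7 for $\ell\geq2$. Since $k\le n^{\ell+1}-3$, (7) gives $b(G)\le\ell+2$. It also gives $b(G)=\ell+1$ when $k\le N-3$. So assume $k\in\{N-2,N-1,N\}$.

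**Suppose $S_k\le G$.** Then $G_o=K\times S_k$ with $\operatorname{Inn}(T)\le K\le\operatorname{Aut}(T)$. By (5) and (6), $b(G)\le\ell+1$ if and only if some $k$-subset of $T^\ell$ has trivial stabiliser in $T^\ell\rtimes K$. By complementation, we may replace $k$ by $N-k$ in this condition.

The condition fails for subsets of size $0$ or $1$. So $b(G)=\ell+2$ when $k\in\{N-1,N\}$.

For subsets of size $2$, the condition says that $b(G')\le\ell+1$, where $G'$ is the diagonal group with socle $T^2$ and point stabiliser $K\times S_2$. By part (ii), this fails exactly when $\ell=1$, or when $\ell=2$, $T\in\{A_5,A_6\}$ and $K=\operatorname{Aut}(T)$. So when $S_k\le G$, we have $b(G)=\ell+2$ exactly in cases (b) and (c).

**Suppose $S_k\not\le G$.** If $k=n$, then Lemma 7 gives $b(G)=3$, which is case (a). Assume $k\ne n$.

The group $P_0$ contains no transposition, since it is normalised by $A_k$ and is not $S_k$. By (5) and (6), it suffices to find $f$ taking exactly $k-1$ values with $H_f=1$, for then $\Sigma(f)$ is generated by a transposition. Let $\Delta\subset T^\ell$ be a rigid triple.

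- If $k=N-2$, let $f$ take every value outside $\Delta$, one of them twice.
- If $k=N-1$, let $f$ take every value outside $\Delta$ once, and one value in $\Delta$ twice.
- If $k=N$, then $\ell\ge2$. Let $f$ take the value $1$ twice, omit $(x,y,1,\dots,1)$ where $T=\langle x,y\rangle$, and take every other value once.

In the first two cases $H_f$ stabilises $\Delta$. In the third it fixes $1$ and $(x,y,1,\dots,1)$. So $H_f=1$ in each case, and $b(G)=\ell+1$. This completes the proof of Theorem 1. ∎
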